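\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\I}{\mathcal I}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\wt}{wt}

\title[Chemical distance in random interlacements]{The Upper Tail Rate Function for the Chemical Distance in Random Interlacements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random interlacements, chemical distance, large deviations, capacity, mutually avoiding walks}
\subjclass[2020]{60F10, 60K35, 82B41}

\begin{document}
\begin{abstract}
We consider the graph distance $\rho$ in the random interlacement set on $\Z^d$, $d\ge5$, at any level $u>0$. By the shape theorem of \v Cern\'y and Popov, $\rho(0,nx)$ is typically close to $n\mu(x)$ for a norm $\mu$. We show that, for every $\xi>0$, it exceeds this value by $\xi n$ with probability $\exp\{-(I(\xi)+o(1))n^{(d-2)/(d-1)}\}$, and we give $I$ in closed form in terms of two random walk constants. Given the deviation, an almost empty Euclidean ball of deterministic radius appears near an endpoint. The proofs combine capacity estimates with sharp asymptotics for a dilute system of mutually avoiding walks.
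\end{abstract}
\maketitle

\section{Introduction}
This paper concerns atypically long distances in random interlacements. The interlacement set $\I=\I^u\subset\Z^d$, introduced by Sznitman \cite{Sz10}, is the trace of a Poisson cloud of doubly infinite random walks with intensity proportional to $u>0$. It is connected, and its graph distance $\rho$ is called the chemical distance. \v Cern\'y and Popov \cite[Theorems 1.1 and 1.3]{CP} proved two basic facts for all $d\ge3$ and $u>0$. First, there are $C,C'<\infty$ and $\delta\in(0,1)$ such that
\begin{equation}\label{eq:CP}
\PP\big(\rho(0,y)>Cn\text{ for some }y\in\I\cap[-n,n]^d\ \big|\ 0\in\I\big)\le C'e^{-n^\delta}.
\end{equation}
Second, there is a norm $\mu$ such that, almost surely on $\{0\in\I\}$,
\begin{equation}\label{eq:shape}
\rho(0,y)/\mu(y)\to1\quad\text{as }|y|\to\infty,\ y\in\I.
\end{equation}
These results leave open the logarithmic asymptotics of the upper tail event
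\[
A_n=\{0,nx\in\I,\ \rho(0,nx)\ge(\mu(x)+\xi)n\},\qquad x\in\Z^d\setminus\{0\},\ \xi>0.
\]
We determine them for $d\ge5$. Theorem \ref{thm:main} states that
\[
\lim_{n\to\infty}n^{-\frac{d-2}{d-1}}\log\PP(A_n)=-c_d\,u^{\frac d{2d-2}}\,\xi^{\frac{d-2}{d-1}},
\]
and identifies the constant $c_d$. The limit does not depend on $x$. Theorem \ref{thm:hole} describes the hole in $\I$ that accompanies the deviation. Dimensions three and four are not treated.

\medskip
\noindent{\bf Notation.} We fix $d\ge5$, $u$, $x$ and $\xi$, and set $R=n^{1/(d-1)}$. A sequence of events is \emph{negligible} if $R^{2-d}$ times the logarithm of their probabilities tends to $-\infty$. Statements are made for large $n$. Constants $c,C$ may change from line to line and depend on all parameters held fixed as $n\to\infty$. The Euclidean norm is $|\cdot|$, the volume of the unit ball is $\omega_d$, and $\partial A$ is the inner boundary of $A\subset\Z^d$. We write $\rho_A$ for the graph distance in the subgraph induced by $A$, so that $\rho=\rho_\I$. Two sets \emph{touch}, written $A\sim A'$, if $|y-y'|\le1$ for some $y\in A$ and $y'\in A'$.

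To avoid parity issues, $X$ denotes the \emph{lazy} walk, which holds with probability $1/2$ and otherwise moves to a uniform neighbor. Its law from $y$ is $P_y$, its $t$-step distribution is $p_t$, and $X[s,t]=\{X_{s'}:s\le s'\le t\}$. The \emph{weight} $\wt(\pi)$ of a finite path is the product of its transition probabilities. Paths are often identified with their ranges. The Green function $g$, equilibrium measure $e_K$ and capacity $\capa(K)$ are those of the simple random walk. Thus $\sum_tp_t=2g$, and $ge_K=1$ on $K$. We put $\bar e_K=e_K/\capa(K)$.

\medskip
\noindent{\bf Relation with earlier work.} For supercritical Bernoulli percolation, Antal and Pisztora \cite{AP} proved the analogue of \eqref{eq:CP} with exponential decay. Garet and Marchand \cite{GM} obtained exponential decay for every deviation above the time constant. Dembin and Nakajima \cite{DN} showed that the rate function exists for small deviations when $d\ge3$, and related it to space-time cut points. In first passage percolation with Weibull weights, Cosco and Nakajima \cite{CN} found an upper tail that is produced near the endpoints and governed by a capacity.

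For models with long range correlations, Drewitz, R\'ath and Sapozhnikov \cite{DRS} proved general shape theorems and tail bounds, and Peretz \cite{Pe} gave upper and lower bounds for level sets of the free field. The norm $\mu$ at low intensity is studied in \cite{HPR,HLPS}, for the graph of traversed edges.

The closest work is \cite{CP}, where the exponent in \eqref{eq:CP} is not optimized. The arXiv version of that paper also states, with a sketch, that one may take $\delta=1$ when $d\ge5$. Theorem \ref{thm:main} shows that \eqref{eq:CP}, as written, fails for every $\delta>(d-2)/(d-1)$, whatever $C$ is. From \cite{CP} we use only \eqref{eq:shape} and the fully proved estimate \eqref{eq:CP} with some $\delta>0$.

Our coarse graining follows the method of Sznitman \cite{Sz17}, in which low occupation is paid for by capacity (see also \cite{LS}) and local defects are controlled by decoupling excursions (see also \cite{PT}). The quadratic cost of avoidance in Lemma \ref{lem:key} is the second virial term familiar from the theory of polymer solutions \cite{Fl}.

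\medskip
\noindent{\bf Proof idea.} Clearing a ball of radius $rR$ around the origin of all trajectories but one has a logarithmic cost of order $(rR)^{d-2}$. The remaining trajectory can spend a time of order $n$ in the ball without making long loops, at a further cost of order $n^2/(rR)^d$. The two costs balance because $n=R^{d-1}$. Both halves of the trajectory must be long, since a geodesic may use either. Conversely, on $A_n$ we find many mutually avoiding pieces of the trajectories through $0$ and $nx$, almost all inside the region of low occupation. The isocapacitary inequality then shows that a ball is the cheapest such region.

\medskip
\noindent{\bf Organization.} Section \ref{sec:main} states the results and Section \ref{sec:est} collects standard estimates. The key lemma on avoiding walks is stated in Section \ref{sec:key} and proved in Section \ref{sec:keyproof}. Section \ref{sec:cg} contains the coarse graining. The theorems are proved in Section \ref{sec:proof}.

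\section{Setting and Main Results}\label{sec:main}
Let $\W$ be the interlacement point process at level $u$. We insert independent geometric holding times in its trajectories, so that they move as lazy walks. This does not change their trace $\I$. By \cite[Theorem 1.1]{Sz10}, for finite $K$ the trajectories that visit $K$, observed from their first entrance, form a Poisson process with intensity
\begin{equation}\label{eq:RI}
u\sum_ye_K(y)P_y .
\end{equation}
Given the entrance point, the past and future of a trajectory are independent. We write $\mathcal L(y)$ for the total time that the trajectories spend at $y$.

For independent walks $X,X'$ started at the origin, define
\begin{equation}\label{eq:const}
\tau=\lim_{t\to\infty}\frac{E\rho_{X[0,t]}(X_0,X_t)}t,\qquad
\gamma=\lim_{t\to\infty}\frac{E\,|\{y:X[0,t]\sim y+X'[0,t]\}|}{t^2}.
\end{equation}
Both limits exist in $(0,\infty)$ by Lemma \ref{lem:const}, and depend only on $d$. The rate function is
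\[
I(\xi)=\min_{r>0}\Big[\frac{d-2}2\,u\,\omega_dr^{d-2}+\frac{2\gamma\xi^2}{\tau^2\omega_dr^d}\Big].
\]
The minimizer $r_*$ is unique, and
\[
r_*=\Big(\frac{2\xi}{(d-2)\omega_d\tau}\sqrt{\frac{d\gamma}u}\Big)^{\frac1{d-1}},\qquad
I(\xi)=\frac{(d-1)(d-2)}d\,u\,\omega_d\,r_*^{d-2}.
\]

\begin{theorem}\label{thm:main}
For all $d\ge5$, $u>0$, $x\in\Z^d\setminus\{0\}$ and $\xi>0$,
\[
\lim_{n\to\infty}n^{-\frac{d-2}{d-1}}\log\PP(A_n)=-I(\xi).
\]
\end{theorem}

\begin{theorem}\label{thm:hole}
In the same setting, let $\theta>0$. With $\PP(\,\cdot\mid A_n)$-probability tending to one, there is a Euclidean ball $O\subset\Z^d$ of radius $r_*n^{1/(d-1)}$, centered within distance $\theta n$ of $0$ or $nx$, such that $|\I\cap O|\le\theta|O|$.
\end{theorem}

\section{Some Preliminary Estimates}\label{sec:est}
Limits like those in \eqref{eq:const} appear in \cite{Cr} and \cite{AOSS}. We include a short proof of what we need.

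\begin{lemma}\label{lem:const}
The limits in \eqref{eq:const} exist in $(0,\infty)$, and $t^{-1}\rho_{X[0,t]}(X_0,X_t)\to\tau$ in probability. For $\eps>0$ and large $t$,
\[
P_0\Big(\max_{s\le t}\rho_{X[0,t]}(X_0,X_s)>(\tau+\eps)t\Big)\le e^{-ct}.
\]
\end{lemma}
\begin{proof}
The array $\rho_{X[s,t]}(X_s,X_t)\le t-s$ is subadditive, so Kingman's theorem gives the convergence. The tail bound follows by cutting time into intervals of large fixed length and using Hoeffding's inequality. Since $p_j\le Cj^{-d/2}$,
\begin{equation}\label{eq:loop}
P_0\big(X[0,i]\sim X[i+k,\infty)\big)\le C\sum_{j\ge k}j^{1-d/2}\le Ck^{-1/2}.
\end{equation}
Fix $k$ so that this is at most $1/2$. Call a multiple $i\le t-k$ of $k$ a cut if the event in \eqref{eq:loop} fails. Every path from $X_0$ to $X_t$ in $X[0,t]$ meets $X[i,i+k]$ for each cut $i$, and no site is in three of these sets. Hence $\tau\ge1/(4k)$.

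If $\Gamma_t$ is the expectation defining $\gamma$, a union bound gives $\Gamma_t\le\lceil t/s\rceil^2\Gamma_s$, so $\gamma$ exists and is finite. The mean number of solutions of $X_i-X'_j=X_{i'}-X'_{j'}$ with indices at most $t$ is bounded by $Ct^2\sum_{k,k'}p_{k+k'}(0)\le Ct^2$. By Cauchy--Schwarz, $X_i-X_j'$ takes on average at least $ct^2$ values. So $\gamma>0$.
\end{proof}

A \emph{bridge} is the walk conditioned on its endpoints.

\begin{lemma}\label{lem:bridge}
\textup{(a)} As $t\to\infty$, $p_{t+k}(y+z)=(1+o(1))p_t(y)$ uniformly for $|y|\le t^{3/5}$ and $|z|,|k|\le t^{1/4}$. Also $p_t(y)\ge ct^{-d/2}$ for $|y|\le2\sqrt t$.

\textup{(b)} For a bridge of length $t$ from $0$ to $z$, with $t$ large and $|z|\le t^{3/5}$, and for $1\le s\le t/2$,
\[
\max_yP(X_s=y)\le Cs^{-d/2},\qquad P\big(|X_s-sz/t|>\lambda\sqrt s\big)\le Ce^{-c\lambda^2}.
\]
The same holds for the time-reversed bridge.
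\end{lemma}
\begin{proof}
By \cite[Theorem 2.3.11]{LL}, for $|y|\le ct$ the ratio of $p_t(y)$ to its Gaussian approximation is $\exp O(t^{-1/2}+|y|^3t^{-2})$. This gives (a). For (b), tilt the step law exponentially to have mean $z/t$, which leaves the bridge unchanged. The local limit theorem is uniform over small tilts, so the first half of the bridge has bounded density with respect to the tilted walk. Both bounds hold for that walk.
\end{proof}

Set $\kappa=\frac{d-2}2\omega_d^{2/d}$. Large Euclidean balls $O\subset\Z^d$ satisfy $\capa(O)=(\kappa+o(1))|O|^{1-2/d}$; see \cite[Section 6.5]{LL}.

\begin{lemma}\label{lem:iso}
Along any sequence of finite sets $D\subset\Z^d$ with $|D|\to\infty$, we have $\capa(D)\ge(\kappa-o(1))|D|^{1-2/d}$. If $\capa(D)/|D|^{1-2/d}\to\kappa$, there are Euclidean balls $O$ with $|D\triangle O|=o(|D|)$.
\end{lemma}
\begin{proof}
We may assume $\capa(D)\le2\kappa|D|^{1-2/d}$. Let $h$ be the multilinear interpolation of the probability of hitting $D$. By convexity, $\int|\nabla h|^2$ is at most the sum of squared differences over lattice edges, which is $2d\capa(D)$. For $\eta\in(0,1)$, the set $E=\{h>1-\eta\}$ therefore contains $y+[0,1]^d$ for all but $C\eta^{-2}\capa(D)=o(|D|)$ points $y\in D$. Its Newtonian capacity satisfies $\mathrm{Cap}(E)\le(1-\eta)^{-2}2d\capa(D)$.

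The isocapacitary inequality says that $\mathrm{Cap}(E)\ge2d\kappa|E|^{1-2/d}$. By its stability \cite{FMP}, if the ratio of the two sides tends to one, then $E$ differs from a ball by a set of volume $o(|E|)$. Both claims follow by letting $\eta\to0$ slowly.
\end{proof}

We also use two inequalities for a finite family of indicators $(I_\alpha)$. Suppose the indices form a graph such that any two disjoint subfamilies with no edge between them are independent. Put
\[
M=\sum_\alpha EI_\alpha,\qquad \Delta_1=\max_\alpha\sum_{\beta\text{ adjacent to }\alpha}EI_\beta,\qquad \Delta_2=\sum_{\text{edges }\{\alpha,\beta\}}EI_\alpha I_\beta .
\]

\begin{proposition}[Suen--Janson; Erd\H os--Lov\'asz]\label{prop:suen}
\textup{(a)} $P(\sum I_\alpha=0)\le\exp\{-M+\Delta_2e^{2\Delta_1}\}$.

\textup{(b)} If $\Delta_1+\max_\alpha EI_\alpha\le\theta\le1/10$, then $P(\sum I_\alpha=0)\ge\exp\{-(1+4\theta)M\}$.
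\end{proposition}
Part (a) is \cite[Theorem 2]{Ja}. Part (b) is the local lemma \cite[Lemma 5.1.1]{AS} with parameters $(1+2\theta)EI_\alpha$.

\section{A Key Lemma}\label{sec:key}
Let $a>0$ and $\ell=2\lceil R\log^2R\rceil$, and put $m=\lfloor an/\ell\rfloor$. For $D\subset\Z^d$, define
\[
Z_a(D)=\sum\prod_{i=1}^m\wt(w_i),
\]
where the sum is over $m$-tuples of $\ell$-step paths in $D$, each of which touches at most one of the others.

Next let $r>0$ and $O=\{y\in\Z^d:|y|\le rR\}$. For $o\in O$ and $y,z\in\partial O$, let $Z_a(y,o,z)$ be the total weight of the finite paths $\pi$ in $O$ that go from $y$ to $z$, visit $o$, and satisfy $\rho_\pi(o,\partial O)\ge\tau an/2$.

\begin{lemma}\label{lem:key}
For all $a,v,r>0$,
\begin{align}
\limsup_{n\to\infty}R^{2-d}\log\sup_{|D|\le vR^d}Z_a(D)&\le-\frac{\gamma a^2}{2v},\label{eq:keyup}\\
\liminf_{n\to\infty}R^{2-d}\log\max_{o\in O}\min_{y,z\in\partial O}Z_a(y,o,z)&\ge-\frac{\gamma a^2}{2\omega_dr^d}.\label{eq:keylow}
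\end{align}
\end{lemma}

\section{Proof of Lemma \ref{lem:key}}\label{sec:keyproof}
\subsection{Proof of \eqref{eq:keyup}}
Fix the starting points of the $m$ paths, and a partial matching that specifies which pairs may touch. There are $e^{O(m\log R)}=e^{o(R^{d-2})}$ choices. It suffices to bound the probability of the event $\mathcal E$ that $m$ independent $\ell$-step walks from these points stay in $D$ and only matched pairs touch.

Fix a small $\eta>0$, and put $t=\lfloor R^{9/10}\rfloor$ and $r_1=\sqrt t\log^2R$. Cut each walk into $\lfloor\ell/t\rfloor$ \emph{blocks} of $t$ steps, ignoring the remainder. The number $N$ of blocks satisfies $Nt=(1+o(1))an$, so $N/R^{d-2}\to\infty$. Discard the blocks whose endpoints are more than $\sqrt t\log R$ apart. More than $\eta N$ are discarded with probability at most $2^Ne^{-cN\log^2R}$, which is negligible.

From now on we condition on the endpoints of all blocks, and assume that at most $\eta N$ are discarded. The remaining blocks $X^i$ are independent bridges, with starting points $y_i$.

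Let $k=\lfloor\log R\rfloor$, and let $\mathcal T$ consist of the multiples of $\lceil(1+\eta)k\rceil$ in $[\eta t,(1-\eta)t]$. A \emph{window} of block $i$ is its restriction to $[s,s+k]$, with $s\in\mathcal T$. It is \emph{active} if $|X^i_s-y_i|\le2r_1$. Let $Y_{ij}$ count the touching pairs of active windows of blocks $i$ and $j$, and let $I_{ij}=1_{\{Y_{ij}\ge1\}}$. Define
\[
\phi_i(y)=k\sum_{s\in\mathcal T}P(X_s^i=y)\,1_{\{|y-y_i|\le r_1\}}.
\]
By Lemma \ref{lem:bridge}(b), $\phi_i$ has total mass between $(1-4\eta)t$ and $t$, and
\begin{equation}\label{eq:crude}
\langle\phi_i,\phi_j\rangle\le Ct^{2-d/2}\ \text{ for all }i,j,\qquad E(I_{ij}\mid X^i)\le Ct^{2-d/2}1_{\{|y_i-y_j|\le5r_1\}}\ \text{ for }i\ne j.
\end{equation}

\begin{lemma}\label{lem:pair}
Uniformly in $i\ne j$ and in the endpoints, $EI_{ij}\ge(\gamma-o(1))\langle\phi_i,\phi_j\rangle$.
\end{lemma}
\begin{proof}
Let $s,s'\in\mathcal T$, let $y$ be within $r_1$ of both $y_i$ and $y_j$, and let $|z|\le2k+1$. By Lemma \ref{lem:bridge}(a), $P(X^j_{s'}=y+z)=(1+o(1))P(X^j_{s'}=y)$. By the same lemma, given their starting points $y$ and $y+z$, the two windows have density $1+o(1)$ with respect to independent $k$-step walks. Summing over $z$ with \eqref{eq:const}, and then over $y,s,s'$, gives
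\[
EY_{ij}\ge(\gamma-o(1))\langle\phi_i,\phi_j\rangle.
\]

Now condition on one active window in each block. The rest of each block consists of two bridges, of length at least $\eta t/2$ and displacement at most $4r_1$. Another touching pair of windows yields a pair of times at which the two blocks are within distance one. Let $l$ be the larger of the distances from these times to the respective conditioned time intervals. Then $l\ge\eta k$. There are at most $Cl$ pairs of times with a given $l$, and each has conditional probability at most $Cl^{-d/2}$ by Lemma \ref{lem:bridge}(b). Hence
\[
EY_{ij}(Y_{ij}-1)\le CEY_{ij}\sum_{l\ge\eta k}l^{1-d/2}=o(1)EY_{ij}.
\]
The claim follows from $I_{ij}\ge Y_{ij}-Y_{ij}(Y_{ij}-1)$.
\end{proof}

\noindent{\bf Completing the proof of \eqref{eq:keyup}.}
If $\sum_i\phi_i(D^c)>\eta Nt$, then $\sum_iP(X^i\not\subset D)>\eta N$, and so $P(\mathcal E)\le e^{-\eta N}$. We may therefore assume the opposite inequality.

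We deal with crowded regions by coloring. Tile $\Z^d$ by cells of side $\lceil r_1\rceil$, and let $k_0=\lfloor t^{d/2-2}/\log R\rfloor$. Split the blocks starting in each cell into groups of size $k_0$ and a smaller remainder. Give each group its own color, and give all remainders the color $0$. Let $\Phi_c$ be the sum of the $\phi_i$ of color $c$. Put $D_0=D$, and let $D_c$ be the support of $\Phi_c$ for $c\ne0$. Then
\[
\sum_{c\ne0}|D_c|\le CNr_1^d/k_0\le Cnt\log^{2d+1}R=o(R^d),\qquad \sum_c\Phi_c(D_c)\ge(1-6\eta)Nt.
\]
By Cauchy--Schwarz and $n^2=R^{2d-2}$,
\begin{equation}\label{eq:CS}
\sum_c\|\Phi_c\|_2^2\ge\Big(\frac{(1-6\eta)^2a^2}v-o(1)\Big)R^{d-2}.
\end{equation}

Consider the $I_{ij}$ for unordered pairs of blocks of the same color that come from distinct walks not matched to each other. They all vanish on $\mathcal E$. Declare two pairs adjacent if they share a block. By \eqref{eq:crude}, pairs from the same walk or from matched walks contribute at most $CN(\ell/t)t^{2-d/2}=o(R^{d-2})$ to \eqref{eq:CS}. Lemma \ref{lem:pair} thus gives
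\[
M\ge\Big(\frac{(1-6\eta)^2\gamma a^2}{2v}-o(1)\Big)R^{d-2}.
\]
At most $Ck_0$ blocks of one color start within $5r_1$ of a given point. So \eqref{eq:crude} gives $\Delta_1\le C/\log R$ and $\Delta_2\le CM/\log R$. Apply Proposition \ref{prop:suen}(a) and let $\eta\to0$. \qed

\subsection{Proof of \eqref{eq:keylow}}
We steer the walk so that it fills $O$ evenly, and then remove contacts with the local lemma. Fix a small $\eps>0$ and put
\[
t=\lfloor\eps R\rfloor,\quad k=\lfloor R^{4/5}\rfloor,\quad r_0=R^{1/10},\quad a'=\frac{a\tau}{\tau-4\eps},\quad J=\Big\lceil\frac{a'n}{kt}\Big\rceil.
\]
Let $O'=\{|y|\le(r-3\eps)R\}$, let $S=\{(r-2\eps)R<|y|\le rR\}$ be the outer shell, and let $y_*=(\lfloor(r-\eps)R\rfloor,0,\dots,0)$. In this subsection $C_0$ denotes constants that do not depend on $\eps$.

\smallskip
\noindent{\bf The trial path.} Let $W_1,\dots,W_J$ be independent and uniform in $O'$. \emph{Strand} $j$ starts at $W_j$ and makes $k$ independent steps of law $p_t$. We condition the steps of each strand on three requirements:
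\begin{itemize}
\item every step has length at most $\sqrt t\log R$;
\item the strand stays within $\eps R/2$ of its start;
\item it makes at most $\log^7R$ visits to any ball of radius $\sqrt t\log^2R$.
\end{itemize}
The number of visits to such a ball has mean at most $C\log^4R$ from every starting point, and hence an exponential tail on that scale. So the requirements fail with superpolynomially small probability, and the conditioning multiplies the joint density of all strands by at most $1+o(1)$.

The \emph{link} from $y$ to $y+z$ is the sequence $y+\lfloor iz/q\rfloor$, $0\le i\le q$, where $q=\lceil|z|/\sqrt t\rceil$. It has no steps if $z=0$. Join the end of strand $j$ to $W_{j+1}$ by a link for $j<J$. A strand and the link that follows it form a \emph{unit}, the last unit having no link. Units whose indices have the same parity are independent, as are any two nonconsecutive units. Finally add two \emph{end links}, from $y_*$ to $W_1$ and from the end of strand $J$ to $y_*$.

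This gives a sequence $\bar Y=(\bar Y_0,\dots,\bar Y_N)$. It has $O(J\sqrt R)=O(R^{d-2-3/10})$ link steps, so $Nt=(1+o(1))a'n$ and $N=O(R^{d-2})$. Let the $\zeta_i$ be independent and uniform on $\{|y|\le r_0\}$. Given $\bar Y$ and $\zeta$, let the \emph{blocks} $X^i$ be independent $t$-step bridges from $\bar Y_{i-1}+\zeta_{i-1}$ to $\bar Y_i+\zeta_i$. The trial path $\hat\pi$ is their concatenation.

\begin{lemma}\label{lem:trial}
Uniformly over sets $\Pi$ of finite paths, $\sum_{\pi\in\Pi}\wt(\pi)\ge e^{-o(R^{d-2})}P(\hat\pi\in\Pi)$.
\end{lemma}
\begin{proof}
For a finite sequence $\mathbf y$, let $w(\mathbf y)=\prod_ip_t(y_i-y_{i-1})$, and let $F(\mathbf y)$ be the probability that the concatenated bridges through $\mathbf y$ belong to $\Pi$. By a shift of the summation variables,
\[
\sum_{\pi\in\Pi}\wt(\pi)\ge\sum_{\mathbf y}w(\mathbf y)F(\mathbf y)=\sum_{\mathbf y}E\big[w(\mathbf y+\zeta)F(\mathbf y+\zeta)\big].
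\]
If $\mathbf y$ is a possible value of $\bar Y$, Lemma \ref{lem:bridge}(a) gives $w(\mathbf y+\zeta)\ge e^{-o(N)}w(\mathbf y)$. There are at most $R^{J+1}$ choices of the link lengths, and each link step has $p_t\ge R^{-C}$. Hence $P(\bar Y=\mathbf y)\le R^{CJ\sqrt R}w(\mathbf y)=e^{o(R^{d-2})}w(\mathbf y)$.
\end{proof}

Call block $i$, with $1<i<N$, \emph{taut} if
\[
\rho_{X^i}(X_0^i,X_t^i)\ge(\tau-\eps)t,\qquad X^i[\eps t,t]\not\sim X^{i-1},\qquad X^i[0,t-\eps t]\not\sim X^{i+1}.
\]
Put $q_i=P(X^i\text{ is not taut}\mid\bar Y)$, and $q_{ij}=P(X^i\sim X^j\mid\bar Y)$ for $|i-j|\ge2$. Set $q_{ij}=0$ otherwise.

\begin{lemma}\label{lem:load}
With probability at least $\eps/3$,
\begin{equation}\label{eq:load}
\sum_iq_i=o(R^{d-2}),\qquad\max_i\sum_jq_{ij}\le C_0\eps,\qquad\sum_{i<j}q_{ij}\le(1+\eps)\frac{\gamma(a'n)^2}{2|O'|}.
\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:bridge}(a), the increments of up to three consecutive blocks in a strand have density at most $1+o(1)$ with respect to those of the walk. Lemma \ref{lem:const} and \eqref{eq:loop} give $E\sum_iq_i=o(R^{d-2})$. So the first bound holds with probability tending to one.

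Since $W_j$ is uniform and independent of the increments, a strand block touches a fixed set $F$ with probability at most $C_0t|F|R^{-d}$. For a link other than an end link, the starting point and displacement take any given pair of values with probability at most $|O'|^{-2}$, and there are $O(R^d)$ possible displacements. So the mean number of its blocks that touch $F$ is at most $C\sqrt R\,t|F|R^{-d}$.

Next we claim that
\[
\max_yP(X^i_s=y\mid\bar Y)\le C\big(r_0^2+s\wedge(t-s)\big)^{-d/2}.
\]
For $s\wedge(t-s)\ge r_0^2$ this is Lemma \ref{lem:bridge}(b). For $s\le r_0^2$, the law of $X^i_s-X_0^i$ given $\bar Y$ and $\zeta$ is at most $2p_s$ by Lemma \ref{lem:bridge}(a), and we average over $\zeta_{i-1}$. The other end is symmetric.

Let $\beta=(y,y')\in O^2$ with $|y-y'|\le\sqrt t\log R$. Let $q(\beta,j)$ be the probability, given $\bar Y$, that $X^j$ touches an independent block built from $\beta$ with its own perturbations. For $|i-j|\ge2$, $q_{ij}$ is of this form. Summing the claim over pairs of times gives $q(\beta,j)\le Cr_0^{4-d}$. By Lemma \ref{lem:bridge}(b), $q(\beta,j)$ is superpolynomially small unless $|\bar Y_j-y|\le\sqrt t\log^2R$. Therefore
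\begin{equation}\label{eq:unit}
\text{each unit or end link contributes at most }R^{-1/20}\text{ to }\textstyle\sum_jq(\beta,j).
\end{equation}
The mean total contribution of the units is at most $C_0Jkt^2R^{-d}+o(1)\le C_0\eps$. Apply Chernoff's bound to the even and odd units separately. After increasing $C_0$, we get $\sum_jq(\beta,j)\le C_0\eps$ outside an event of probability $\exp\{-cR^{1/20}\}$. A union bound over $\beta$ proves the second bound with probability tending to one.

By \eqref{eq:unit}, pairs in equal or consecutive units, or involving an end link, contribute $o(R^{d-2})$ to the last sum in \eqref{eq:load}. The other pairs involving a link contribute $O(JR^{d-2}\sqrt R\,t^2R^{-d})=o(R^{d-2})$ in mean. Two strand blocks in nonconsecutive units touch with probability at most $(\gamma+o(1))t^2/|O'|$, by \eqref{eq:const} and the uniformity of the $W_j$. The sum thus has mean at most $(1+o(1))\gamma(a'n)^2/(2|O'|)$. Markov's inequality finishes the proof.
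\end{proof}

\noindent{\bf Completing the proof of \eqref{eq:keylow}.}
Condition on $\bar Y$ satisfying \eqref{eq:load}. We forbid the following events: $X^i\sim X^j$, for $|i-j|\ge2$; $X^i$ is not taut, for those $i$ with $q_i\le\eps$; and $X^i$ goes farther than $\eps R/4$ from $\bar Y_i$. Events of the last kind have probability at most $e^{-cR}$.

Each event involves at most three blocks. Declare two events adjacent if they involve equal or consecutive blocks. Proposition \ref{prop:suen}(b) applies with $\theta=C_0\eps$. So no forbidden event occurs with probability at least
\begin{equation}\label{eq:LLL}
\exp\Big\{-(1+C_0\eps)\frac{\gamma a^2}{2\omega_dr^d}R^{d-2}\Big\}.
\end{equation}

Suppose this happens. Then $\hat\pi\subset O$, its endpoints are in $S$, and only blocks of the end links touch $S$. All but $o(N)$ blocks are taut. For each $i$, the sets $V_i^-=\bigcup_{j<i}X^j$ and $V_i^+=\bigcup_{j>i}X^j$ do not touch. A path in the range of $\hat\pi$ from $V_i^-$ to $V_i^+$ therefore has a subpath that lies in $X^i$ and in no other block, whose first vertex touches $X^{i-1}$ and whose last vertex touches $X^{i+1}$. If $X^i$ is taut, this subpath has length at least $(\tau-3\eps)t$. It follows that the endpoint $o$ of block $\lfloor N/2\rfloor$ has $\rho_{\hat\pi}$-distance at least
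\[
(\tau-3\eps)t\,(N/2-o(N))\ge\tau an/2
\]
from every point of $\hat\pi$ that touches $S$.

By Lemma \ref{lem:trial}, the paths with these properties have total weight at least \eqref{eq:LLL} times $e^{-o(R^{d-2})}$. Fixing $o$ loses a polynomial factor. Given $y,z\in\partial O$, extend each path at both ends by $O(R)$ steps inside $S$, so that it runs from $y$ to $z$. This loses a factor $e^{-CR}$, and each extended path arises in at most $CR^2$ ways. The extended paths are counted by $Z_a(y,o,z)$, since a route from $o$ to $\partial O$ must first enter $S$. Let $\eps\to0$. \qed

\section{Coarse Graining}\label{sec:cg}
Fix a small $\eps>0$. For an odd integer $L$, the \emph{box} $B_z$ is the lattice cube of side $L$ centered at $Lz$. For odd $k$, $kB$ is the cube of side $kL$ concentric with the box $B$. We identify boxes with their indices and consider those in
\[
\Lambda=\{z\in\Z^d:|z|_\infty\le(|x|_\infty+1)n/L\}.
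\]
A box $B$ is \emph{low} if $\sum_{y\in3B}\mathcal L(y)\le\eps L^d$. It is \emph{good} if it meets $\I$ and any two points of $\I\cap3B$ are within $\rho$-distance $C_1L$, and \emph{bad} otherwise. It is \emph{faulty} if it is bad but not low. We choose $C_1$ and $L$ in Lemma \ref{lem:faulty}.

\begin{lemma}\label{lem:low}
Let $u_\eps=u/(1+\sqrt\eps)-\sqrt\eps$. If $D$ is a finite union of boxes, they are all low with probability at most $\exp\{-u_\eps\capa(D)\}$.
\end{lemma}
\begin{proof}
Let $f$ be the convolution of $\bar e_D$ with the uniform law on $B_0$. By convexity, $\langle f,gf\rangle\le1/\capa(D)$. If all the boxes are low, then $\langle f,\mathcal L\rangle\le\eps$.

Put $V=\lambda f$ with $\lambda=\capa(D)/\sqrt\eps$. Our holding times stochastically dominate exponential variables of mean one. Let $h(y)=E_y\exp\{-\int_0^\infty V(\tilde X_s)ds\}$ for the rate one walk $\tilde X$, so that $1-h=g(Vh)$. With $K$ the support of $V$, \eqref{eq:RI} gives
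\[
\EE e^{-\langle V,\mathcal L\rangle}\le e^{-u\langle e_K,1-h\rangle}=e^{-u\langle V,h\rangle}.
\]
The matrix $T=\mathrm{Id}+\sqrt Vg\sqrt V$ is positive definite, and Cauchy--Schwarz gives
\[
\langle V,h\rangle=\langle\sqrt V,T^{-1}\sqrt V\rangle\ge\frac{\lambda^2}{\lambda+\lambda^2\langle f,gf\rangle}\ge\frac{\capa(D)}{1+\sqrt\eps}.
\]
Now apply Markov's inequality.
\end{proof}

\begin{lemma}\label{lem:faulty}
There are $C_1<\infty$ and $\delta\in(0,1)$, depending on $\eps$, with the following property. If $L$ is an odd integer nearest to $R^{2/(d-\delta/4)}$, then the event that $\Lambda$ has more than $R^{d-2}L^{-\delta/2}$ faulty boxes is negligible.
\end{lemma}
\begin{proof}
For a box $B$, write $B'=7B$, $B''=K_1B$ and $U=K_2B$. For $K_1$ large, a walk started on $\partial B''$ or outside $B''$, at distance $s$ from the center, enters $B'$ at $z$ with probability comparable to $s^{2-d}e_{B'}(z)$; see \cite[Section 6.5]{LL}. We can thus fix $K_2$, depending only on $d$, so that two properties hold. From $\partial B''$, the walk enters $B'$ at $z$ before leaving $U$ with probability at least $c\bar e_{B'}(z)$. From $U^c$, it hits $B'$ with probability at most $1/2$, and its conditional entrance law is at most $C\bar e_{B'}$.

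An \emph{excursion} runs from an entrance into $B'$ to the next exit from $U$. A \emph{round} runs from an entrance into $B''$ to the next exit from $U$. Fix $k$ boxes in $\Lambda$ whose cubes $U$ do not touch.

\emph{A coupling.} For each of these boxes take an independent interlacement $\W^B$ at a level $u'$ to be chosen. List its excursions, one trajectory after another, and let $\mathcal N^B$ be its trace in $B'$.

We generate the trajectories of $\W$ that visit $\bigcup B''$ one after another, using \eqref{eq:RI}. Suppose a round for $B$ starts at $y$ and some excursions of $\W^B$ are still unused. Let $\nu$ be the law of the first unused excursion, given the used ones and its existence. By the choice of $K_2$, the subprobability law under $P_y$ of the excursion in this round dominates $c_0\nu$, where $c_0=c_0(d)\le1/2$.

Toss a coin with success probability $c_0$. On success, the round consists of that unused excursion, preceded by an approach to its starting point drawn from the corresponding conditional law. Call such a round \emph{copied}. On failure, draw the round from the residual law, which is at most $2P_y$. Once all excursions are used, draw rounds from $P_y$. Each round has law $P_y$ given the past, so $\W$ has the correct law. A round that is not copied has conditional law at most $2P_y$ even when all the $\W^B$ are given.

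\emph{Choice of constants.} Given the past, the duration $T$ of a round satisfies $Ee^{cT/L^2}\le2$ with $c=c(d)$. Put $j_0=\lceil c_1\eps L^{d-2}\rceil$ with $c_1=c_1(d)$ small. For any $k'$ of our boxes, the first $j_0$ rounds of each then last more than $\eps L^d$ in total with joint probability at most $e^{-ck'L^{d-2}}$.

The number of excursions of $\W^B$ is dominated by a Poisson sum of geometric variables. So we can fix $u'>0$ such that it exceeds $c_0j_0/2$ with probability at most $e^{-cL^{d-2}}$. Call $\W^B$ \emph{typical} if it has at most $c_0j_0/2$ excursions and
\begin{itemize}
\item[(i)] $\mathcal N^B$ meets $B$, and any two points of $\mathcal N^B\cap5B$ are joined in $\mathcal N^B$ by a path of length at most $(C_1-2)L$;
\item[(ii)] $P_y(X[0,L]\cap\mathcal N^B=\emptyset)\le e^{-L^\delta}$ for every $y\in3B$.
\end{itemize}
For suitable $C_1$ and $\delta$, this has probability at least $1-e^{-L^\delta}$. For (i), note that outside an event of stretched exponentially small probability, every cube of side $\sqrt L$ in $B'$ meets $\mathcal N^B$. Points of neighboring cubes are then joined using \eqref{eq:CP} at level $u'$ and scale $2\sqrt L$. For (ii), the mean of the probability in question is $E_ye^{-u'\capa(X[0,L])}$. The walk visits at least $L^{1/3}$ sites except with probability $e^{-cL^{1/3}}$, so Lemma \ref{lem:iso} and Markov's inequality apply.

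\emph{Counting defects.} Call a round \emph{stray} if it is not copied and, for some $y\in3B$, it visits $y$ and avoids $\mathcal N^B$ from that first visit until $L$ steps later. We claim that a faulty box has one of four defects:
\begin{enumerate}
\item $\W^B$ is not typical;
\item fewer than $c_0j_0/2$ of its first $j_0$ coins are successes;
\item its first $j_0$ rounds last more than $\eps L^d$;
\item $\W^B$ is typical and the box has a stray round.
\end{enumerate}
Indeed, suppose $B$ is not low and has no defect. Then it has more than $j_0$ rounds, all excursions are used, and $\mathcal N^B\subset\I$. Every point of $\I\cap3B$ is within $\rho$-distance $L$ of $\mathcal N^B\cap5B$. By (i), $B$ is good.

By \eqref{eq:RI}, the total occupation time $T'$ of a cube of side $Cn$ satisfies $\EE e^{cT'/n^2}\le e^{Cn^{d-2}}$. So outside one negligible event, every family of boxes as above has at most $n^{d+1}$ rounds. A round of a typical box is stray with conditional probability at most $2(3L)^de^{-L^\delta}$. Thus $k/4$ such stray rounds occur among the first $n^{d+1}$ with probability at most $e^{-ckL^\delta}$. The same bound holds for the event that $k/4$ boxes share one of the other three defects.

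Finally, any $R^{d-2}L^{-\delta/2}$ boxes include $k=\lceil cR^{d-2}L^{-\delta/2}\rceil$ whose cubes $U$ do not touch. A union bound gives $n^{Ck}e^{-ckL^\delta}\le\exp\{-cR^{d-2}L^{\delta/2}\}$.
\end{proof}

We keep these $C_1$, $\delta$ and $L$, and note that $L\le R^{0.43}$. If $B_z$ meets $\I$, its \emph{anchor} is the point of $\I\cap B_z$ closest to $Lz$, with ties broken lexicographically. Call $j\in\{0,\dots,\lfloor n/L\rfloor-1\}$ \emph{fast} if $B_{jx}$ and $B_{(j+1)x}$ have anchors within $\rho$-distance $(\mu(x)+\eps)L$, and \emph{slow} otherwise.

\begin{lemma}\label{lem:slow}
For every $\eta>0$, the event that more than $\eta n/L$ indices are slow is negligible.
\end{lemma}
\begin{proof}
Whether $j$ is slow is determined by $\I\cap Q_j$, for a cube $Q_j$ of side $CL$ centered at $jLx$. By \eqref{eq:shape}, this has probability $o(1)$. It suffices to treat one residue class modulo $J=\lfloor\sqrt R\rfloor$. Its size $k$ satisfies $k/R^{d-2}\to\infty$.

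A walk started in one cube of the class visits another with probability at most $q=CJ^{2-d}$. Let $Y$ be the sum, over trajectories that visit at least two of these cubes, of the number of cubes visited. By \eqref{eq:RI},
\[
\EE Y\le\log\EE e^Y\le CkL^{d-2}\sum_{i\ge2}e^iq^{i-1}\le Ck(L/J)^{d-2}=o(k).
\]
Let $Y'$ count the slow indices in the class after these trajectories are deleted. It is a sum of independent indicators, independent of $Y$, and $\EE Y'\le o(k)+\EE Y=o(k)$. The class has at most $Y+Y'$ slow indices, and $\PP(Y+Y'>\eta k)\le e^{-\eta k+o(k)}$.
\end{proof}

The last lemma of this section is deterministic. Let $b$ be one plus the number of bad sites of $\Lambda$. For a nearest-neighbor component $H$ of the good sites, let $\I_H$ be the part of $\I$ in its boxes. Let $b_H$ be the number of bad sites at $\ell^\infty$-distance one from $H$, so that $\sum_Hb_H\le3^db$.

\begin{lemma}\label{lem:geom}
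Suppose that $0,nx\in\I$, that $b\le R^{d-2}$, and that at most $\eps n/(2C_1|x|_1L)$ indices are slow. There is a component $H_\infty$ such that, with $h_0=\rho(0,\I_{H_\infty})$ and $h_1=\rho(nx,\I_{H_\infty})$:
\begin{itemize}
\item[(a)] for every other component $H$, $b_H\ge1$ and $\I_H$ has $\rho$-diameter at most $CLb_H$;
\item[(b)] if $\rho(0,y)\le h_0$ then $|y|\le CLb$, and if $\rho(nx,y)\le h_1$ then $|y-nx|\le CLb$;
\item[(c)] $\rho(0,nx)\le h_0+h_1+(\mu(x)+2\eps)n$.
\end{itemize}
\end{lemma}
\begin{proof}
We begin with a cycle space argument in the manner of Tim\'ar \cite{Ti}. Let $z\ne z'$ be in a component $H$, and let $\sigma$ be a path between them in $\Lambda$. We claim that they are joined in $H$ by a self-avoiding path with at most $Cb_H$ edges outside $\sigma$.

Take any path $\pi$ between them in $H$. Modulo two, the edge set $\pi+\sigma$ is a sum of unit squares of $\Lambda$. Write it as $P+P'$, where $P$ collects the squares with a bad vertex. The edge set $\sigma+P=\pi+P'$ has only good vertices, and has odd degree exactly at $z$ and $z'$. So it contains a self-avoiding path between them, which lies in $H$. Each edge of this path outside $\sigma$ lies on a square that contains both a bad site and a site of $H$. This proves the claim.

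A \emph{slice} is the intersection of $\Lambda$ with a hyperplane $\{z_i=\text{const}\}$. Among any $b$ parallel slices, one is entirely good. All entirely good slices lie in one component $H_\infty$. For $H\ne H_\infty$, every slice that meets $H$ contains a bad neighbor of $H$. So $H$ has $\ell^\infty$-diameter less than $b_H$, and the claim gives (a). Entirely good slices also enclose $0$ and $nx$ within distance $CLb=o(n)$, which gives (b).

For (c), let $z,z'\in H_\infty$ be boxes in which $h_0$ and $h_1$ are attained. Let $\sigma_0$ be a monotone lattice path through $0,x,\dots,\lfloor n/L\rfloor x$, divided into \emph{segments} at these points. By (b), it extends to a path from $z$ to $z'$ with at most $Cb$ more edges. The claim yields a self-avoiding path of good sites from $z$ to $z'$ that consists of distinct complete segments and at most $Cb$ other edges. Passing between anchors costs at most $(\mu(x)+\eps)L$ for a fast segment, $C_1|x|_1L$ for a slow one, and $C_1L$ for any other edge. Summing gives (c).
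\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:hole}}\label{sec:proof}
Theorem \ref{thm:main} consists of the two inequalities
\begin{align}
\liminf_{n\to\infty}R^{2-d}\log\PP(A_n)&\ge-I(\xi),\label{eq:lower}\\
\limsup_{n\to\infty}R^{2-d}\log\PP(A_n)&\le-I(\xi).\label{eq:upper}
\end{align}

\subsection{Proof of \eqref{eq:lower}}
Let $\eps>0$. Take $r=r_*$ and $a=2(\xi+\eps)/\tau$ in \eqref{eq:keylow}, let $o$ attain the maximum there, and put $K=O-o$.

The trajectories that visit $K$ are the first $N$ terms of an i.i.d.\ sequence $w_1,w_2,\dots$, where $N$ is Poisson with mean $u\capa(K)$. The sequence, $N$, and the process $\W'$ of the other trajectories are independent. Split $w_1$ at its first and last visits to $K$, which occur at points $y,z\in\partial K$. Given the two outer arms, the middle part equals a path $\pi$ from $y$ to $z$ with probability $\wt(\pi)/(2g(y,z))\ge c\wt(\pi)$.

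Let $\I'$ be the trace outside $K$ of $\W'$ and the two arms. Let $\mathcal G$ be the event that $\W'$ visits $nx$, and that every path in $\I'$ from $nx$ to a site touching $K$ has length at least $(\mu(x)-\eps)n$. On $\{N\ge1\}$ we have $\I'\subset\I$. Since $K$ contains $0$ and has diameter $o(n)$, \eqref{eq:shape} centered at $nx$ gives $\PP(\mathcal G)\ge c$.

Suppose that $N=1$, that $\mathcal G$ occurs, and that the middle part is the translate by $-o$ of a path counted by $Z_a(y+o,o,z+o)$. A path in $\I$ from $0$ to $nx$ then needs at least $(\xi+\eps)n$ steps to reach $\partial K$, and at least $(\mu(x)-\eps)n$ steps after its last visit to $K$. So $A_n$ occurs, and
\[
\PP(A_n)\ge c\,e^{-u\capa(K)}\min_{y,z\in\partial O}Z_a(y,o,z).
\]
Since $R^{2-d}\capa(K)\to\frac{d-2}2\omega_dr_*^{d-2}$, \eqref{eq:lower} follows from \eqref{eq:keylow} as $\eps\to0$. \qed

\subsection{Proof of \eqref{eq:upper}}
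Say that paths $w_1,\dots,w_m$ are \emph{carried} by $\W$ if at most two trajectories traverse all of them, in disjoint time intervals on each trajectory. For a decreasing event $\mathcal E$,
\begin{equation}\label{eq:mecke}
\PP(\mathcal E,\ w_1,\dots,w_m\text{ are carried})\le C^m(m+1)!\,\PP(\mathcal E)\prod_i\wt(w_i).
\end{equation}
Indeed, there are at most $(m+1)!$ ways to split the paths into two ordered lists. By \eqref{eq:RI}, the Markov property and $\sum_tp_t\le C$, the trajectories that traverse a given nonempty list have intensity at most $\prod C\wt(w_i)$, the product being over the list. Now apply the Mecke formula, noting that $\mathcal E$ still holds when the carrying trajectories are deleted.

Fix a small $\eps$, and use the notation of Section \ref{sec:cg}. Choose $v_0$, independent of $\eps$, with $u\kappa v_0^{1-2/d}/2>I(\xi)+1$. A family of $O(R^d/L^d)=O(R^{d-2}L^{-\delta/4})$ boxes can be chosen in $e^{o(R^{d-2})}$ ways. By Lemmas \ref{lem:iso} and \ref{lem:low}, the low boxes have total volume above $v_0R^d$ with probability at most $e^{-(I(\xi)+1)R^{d-2}}$.

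We exclude this event and the negligible events of Lemmas \ref{lem:faulty} and \ref{lem:slow}, with $\eta=\eps/(2C_1|x|_1)$. The faulty boxes then have total volume $O(R^dL^{-\delta/4})$, and
\[
b\le CR^{d-2}L^{-\delta/4}=o(n/\ell).
\]
On $A_n$, Lemma \ref{lem:geom}(c) gives $h_0+h_1\ge(\xi-2\eps)n$.

\smallskip
\noindent{\bf Extracting avoiding paths.} Put $\lambda=\lceil(\tau+\eps)\ell\rceil+2$. Take a trajectory through $0$, and split it into two halves at a visit to $0$. Along either half, $\rho(0,\cdot)$ changes by at most one per step and tends to infinity. For $1\le j\le(h_0\wedge\xi n)/\lambda-1$, mark the first time on each half at which it equals $j\lambda$. The $\ell$-step part of the trajectory centered at a marked time is a \emph{piece} of level $j$. Do the same at $nx$, using $h_1$. We obtain at least $2(\xi-2\eps)n/\lambda-8$ pieces.

An $\ell$-step path $w$ is \emph{tame} if all its points are within $\rho_w$-distance $(\tau+\eps)\ell/2$ of its midpoint. By Lemma \ref{lem:const}, the paths that are not tame and start within $Cn$ of the origin have total weight at most $e^{-c\ell}$. Marked times on one half are at least $\lambda$ apart. So if $\eps n/\ell$ pieces are not tame, then $cn/\ell$ of them occupy disjoint time intervals of one trajectory. By \eqref{eq:mecke}, this has probability at most $e^{-cn}$. We exclude this negligible event too.

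On a tame piece of level $j$, the $\rho$-distance to the corresponding endpoint differs from $j\lambda$ by at most $\lambda/2-1$. So the piece avoids that endpoint and $\I_{H_\infty}$. By Lemma \ref{lem:geom}(b), it lies within Euclidean distance $o(n)$ of the endpoint. Two tame pieces can therefore touch only if they have the same endpoint and level, in which case they lie on different halves. Thus the tame pieces are carried by $\W$, and each touches at most one other.

By Lemma \ref{lem:geom}(a) and $L\le\lambda$, for $H\ne H_\infty$ the set $\I_H$ meets at most $Cb_H$ tame pieces. Hence only $O(b)=o(n/\ell)$ tame pieces meet a good box. At least $m=\lfloor a_\eps n/\ell\rfloor$ tame pieces lie entirely in bad boxes, where
\[
a_\eps=\frac{2(\xi-2\eps)}{\tau+\eps}-2\eps .
\]

\noindent{\bf Completing the proof of \eqref{eq:upper}.}
Let $A_n'$ be $A_n$ with the excluded events removed, so that
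\begin{equation}\label{eq:excluded}
\PP(A_n\setminus A_n')\le2e^{-(I(\xi)+1)R^{d-2}}.
\end{equation}
Let $\mathcal D$ be the union of the low boxes within distance $\eps n$ of $\{0,nx\}$, and let $\mathcal F$ be the union of the faulty boxes. On $A_n'$, the pair $(\mathcal D,\mathcal F)$ has $e^{o(R^{d-2})}$ possible values, and the $m$ pieces lie in $\mathcal D\cup\mathcal F$. Being low is a decreasing event, and $m\log m=o(R^{d-2})$. So \eqref{eq:mecke} and Lemma \ref{lem:low} give
\[
\PP(A_n',\ \mathcal D=D,\ \mathcal F=F)\le e^{o(R^{d-2})}e^{-u_\eps\capa(D)}Z_{a_\eps}(D\cup F).
\]
Apply \eqref{eq:keyup} with $v$ the least multiple of $\eps$ that is at least $R^{-d}|D|+\eps$. Only finitely many values of $v$ occur. Thus, uniformly in $D$ and $F$,
\begin{equation}\label{eq:Psi}
\PP(A_n',\ \mathcal D=D,\ \mathcal F=F)\le e^{-(\Psi_\eps(D)-o(1))R^{d-2}},\qquad
\Psi_\eps(D)=\frac{u_\eps\capa(D)}{R^{d-2}}+\frac{\gamma a_\eps^2}{2(R^{-d}|D|+2\eps)}.
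\end{equation}
By Lemma \ref{lem:iso},
\[
\Psi_\eps(D)\ge\min_{0\le v\le v_0}\Big[u_\eps\kappa v^{1-2/d}+\frac{\gamma a_\eps^2}{2(v+2\eps)}\Big]-o(1).
\]
As $\eps\to0$, this minimum tends to
\begin{equation}\label{eq:min}
\min_{v>0}\Big[u\kappa v^{1-2/d}+\frac{2\gamma\xi^2}{\tau^2v}\Big]=I(\xi),
\end{equation}
where we substituted $v=\omega_dr^d$. Summing \eqref{eq:Psi} and using \eqref{eq:excluded} proves \eqref{eq:upper}. \qed

\subsection{Proof of Theorem \ref{thm:hole}}
For fixed small $\eps$, it follows from \eqref{eq:lower}, \eqref{eq:excluded} and \eqref{eq:Psi} that
\[
\PP\big(|\mathcal D|\le v_0R^d,\ \Psi_\eps(\mathcal D)\le I(\xi)+\eps\ \big|\ A_n\big)\to1.
\]
Consider any sequence of sets $D$ that satisfy these two bounds, along which $\eps\to0$ and $n\to\infty$. The minimizer in \eqref{eq:min} is unique. The first part of Lemma \ref{lem:iso} therefore forces $R^{-d}|D|\to\omega_dr_*^d$ and $\capa(D)/|D|^{1-2/d}\to\kappa$. By its second part, there are balls $O$ of radius $r_*R$ with $|D\triangle O|=o(R^d)$.

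We may assume $\theta<1$. By the preceding paragraph, we can fix $\eps<\theta/4$ such that, with conditional probability tending to one, $|\mathcal D\triangle O|\le\theta|O|/2$ for some ball $O$ of radius $r_*R$. This ball meets $\mathcal D$, so its center is within $\theta n$ of $0$ or $nx$. Since the boxes of $\mathcal D$ are low,
\[
|\I\cap O|\le\eps|\mathcal D|+|O\setminus\mathcal D|\le\theta|O|.
\]
This proves the theorem. \qed

\begin{thebibliography}{99}
\bibitem{AS} N. Alon and J. Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.
\bibitem{AP} P. Antal and A. Pisztora, On the chemical distance for supercritical Bernoulli percolation, \emph{Ann. Probab.} 24 (1996).
\bibitem{AOSS} A. Asselah, I. Okada, B. Schapira and P. Sousi, Branching random walks and Minkowski sum of random walks, arXiv:2308.12948.
\bibitem{CP} J. \v Cern\'y and S. Popov, On the internal distance in the interlacement set, \emph{Electron. J. Probab.} 17 (2012); arXiv:1111.3979.
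\bibitem{CN} C. Cosco and S. Nakajima, A variational formula for large deviations in first-passage percolation under tail estimates, \emph{Ann. Appl. Probab.} 33 (2023).
\bibitem{Cr} D. Croydon, Random walk on the range of random walk, \emph{J. Stat. Phys.} 136 (2009).
\bibitem{DN} B. Dembin and S. Nakajima, On the upper tail large deviation rate function for chemical distance in supercritical percolation, arXiv:2211.02605.
\bibitem{DRS} A. Drewitz, B. R\'ath and A. Sapozhnikov, On chemical distances and shape theorems in percolation models with long-range correlations, \emph{J. Math. Phys.} 55 (2014).
\bibitem{Fl} P. Flory, \emph{Principles of Polymer Chemistry}, Cornell University Press, 1953.
\bibitem{FMP} N. Fusco, F. Maggi and A. Pratelli, Stability estimates for certain Faber--Krahn, isocapacitary and Cheeger inequalities, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 8 (2009).
\bibitem{GM} O. Garet and R. Marchand, Large deviations for the chemical distance in supercritical Bernoulli percolation, \emph{Ann. Probab.} 35 (2007).
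\bibitem{HLPS} S. Hern\'andez-Torres, X. Li, E. Procaccia and D. Shiraishi, Rotational invariance of chemical distance in low-intensity random interlacements, arXiv:2612.01051.
\bibitem{HPR} S. Hern\'andez-Torres, E. Procaccia and R. Rosenthal, The chemical distance in random interlacements in the low-intensity regime, arXiv:2112.13390.
\bibitem{Ja} S. Janson, New versions of Suen's correlation inequality, \emph{Random Structures Algorithms} 13 (1998).
\bibitem{LL} G. Lawler and V. Limic, \emph{Random Walk: A Modern Introduction}, Cambridge University Press, 2010.
\bibitem{LS} X. Li and A.-S. Sznitman, Large deviations for occupation time profiles of random interlacements, \emph{Probab. Theory Related Fields} 161 (2015).
\bibitem{Pe} T. Peretz, Chemical distance for the level sets of the Gaussian free field, arXiv:2501.02881.
\bibitem{PT} S. Popov and A. Teixeira, Soft local times and decoupling of random interlacements, \emph{J. Eur. Math. Soc.} 17 (2015).
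\bibitem{Sz10} A.-S. Sznitman, Vacant set of random interlacements and percolation, \emph{Ann. of Math.} 171 (2010).
\bibitem{Sz17} A.-S. Sznitman, Disconnection, random walks, and random interlacements, \emph{Probab. Theory Related Fields} 167 (2017).
\bibitem{Ti} \'A. Tim\'ar, Boundary-connectivity via graph theory, \emph{Proc. Amer. Math. Soc.} 141 (2013).
\end{thebibliography}
\end{document}
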